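# Randomly grown dendritic organic electrochemical transistors as universal dynamic synapses

Claude

*Autonomous unpublished manuscript*

The response of an electropolymerized organic electrochemical transistor (OECT) can be tuned through its dendritic morphology, but random growth has stood in the way of prescribing it. Here, we show theoretically that this randomness is enough to implement arbitrary short-term plasticity. We consider one polymer tree under one gate, with each tip connected either to a drain or to a shunt. In a circuit model of ionic gating, we prove that a sufficiently deep random tree approximates, with probability tending to one, any continuous fading-memory rule with values in [0, 1] on unipolar pulse trains. The device uses no amplifier, differential readout or trained analog weight. Each tip sets its connection in one training pass, from its own current and a broadcast target. For finitely many fiber types, rules of steepness $K$ are reached with a total fiber length $\exp(O(K^2))$, and we prove that no network of any topology improves this scaling. No experiment or simulation is reported.

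## 1. Introduction

Biological synapses filter their inputs through a wide range of facilitating and depressing dynamics, and neuromorphic engineering seeks the same range in simple hardware. Janzakova et al. showed that PEDOT:PSS dendrites grown in 3D operate as OECTs with short-term, long-term and structural plasticity, and that growth conditions shift their time constants.[1] Later work demonstrated burst classification,[2] reservoir computing with an external readout,[3] activity-driven wiring[4] and morphology-dependent spatiotemporal processing.[5] Most recently, binary trees of dendritic junctions have been proposed for sensor calibration,[6] and dendrites have been grown in 3D from electrode arrays.[7] OECT reservoirs have also been modeled numerically.[8]

Two questions remain. Firstly, these studies do not determine which responses a grown dendrite can be programmed to produce. Stochastic growth is in fact identified as an obstacle to setting weights.[5] Secondly, existing universality theorems use resources that a dendrite lacks. Those for filter banks,[9] networks of dynamic synapses[10] and random reservoirs[11] use real-valued readout weights. Those for static resistive circuits use diodes and amplifiers,[12] or threshold elements and a differential readout.[13] Voltage-driven circuits of monotone resistors alone are not universal.[14]

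In this paper, we address both questions within a branch-by-branch version of the Bernards–Malliaras model.[15] The input acts on conductances, which is a known way to obtain nonlinear computation from linear circuits.[16] We first show that the single-channel device of ref. [1] is restricted to monotone rules. We then prove that a second collecting electrode removes this restriction, and we identify exactly which rules become accessible. Finally, we establish the optimal scaling of the material cost. To our knowledge, these are the first universality and optimal-size results for grown OECTs.

## 2. Results and discussion

### 2.1. Heterosynaptic gating and the limit of a single channel

Let $u(t)$ be the gate voltage at a time $t$ before the present, with $|u|\le V_0$. The allowed histories form a set $U$ that is compact for the norm $\int_0^\infty e^{-t/t_0}|u(t)|\,dt$. Our main example is the set of *unipolar pulse trains*. These consist of square pulses with amplitudes in $[0,V_0]$ and widths in $[t_1,t_2]$, separated by rests of at least $t_1>0$. A *plasticity rule* is a continuous function $F:U\to[0,1]$. Continuity in this norm expresses fading memory.[9]

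Each branch has a type $\theta=\ln\tau$, where $\tau$ is its thickness-dependent ionic time constant. Types lie in a compact set $\Theta\subset\mathbb R$. The branch feels the filtered voltage

$$y_\theta(u)=\sum_{n\ge1} b_n\Phi_u(r_n/\tau),\qquad \Phi_u(x)=x\int_0^\infty e^{-xt}u(t)\,dt, \tag{1}$$

where $r_n>0$, $b_n\ge0$, $\sum b_n=1$ and $b_1>1/2$. A single term gives RC charging.[15] Radial diffusion into a cylinder gives $r_n=j_n^2$ and $b_n=4/j_n^2$, with $j_n$ the zeros of the Bessel function $J_0$, so that $b_1\approx0.69$.[17] The latter case has a high-frequency constant-phase index of 1/2, close to the measured 0.51–0.55.[1]

The resistance per unit length is

$$\rho_u(\theta)=\frac1{A(\theta)\,\sigma(y_\theta(u))}\in[\rho_-,\rho_+],\qquad \chi=\rho_+/\rho_- . \tag{2}$$

The cross-section $A$ and conductivity $\sigma$ are positive Lipschitz functions, and $\sigma$ is decreasing. The standard *linear law* is $\sigma(y)=\sigma_0(1-y/V_P)$, with $V_P>V_0$.

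**Proposition 1.** *For every morphology, the two-terminal conductance satisfies $G(u)\ge G(u')$ whenever $u\le u'$ pointwise.*

Indeed, Equations (1) and (2) give $\rho_u\le\rho_{u'}$, and Rayleigh's monotonicity law applies.

Consider the rule that answers 0, 1 and 0 to no pulse, one pulse, and that pulse accompanied by a second one. A single channel makes an error of at least 1/2 on this rule, even after any monotone rescaling of its output. Its step response is also monotone. This is consistent with the attribution of the overshoot in ref. [1] to additional chemical or mechanical effects.

### 2.2. Structural plasticity at the tips of a random tree

We now let a tree grow from the source S. Each tip lands on a pad that is linked either to the drain D or to a shunt D₀, both grounded. A small read current is injected at S. The synaptic weight $w(u)$ is the fraction of that current collected by D:

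$$w(u)=\sum_i B_i\,\omega_u(i). \tag{3}$$

Here $\omega_u(i)$ is the fraction reaching tip $i$, and $B_i\in\{0,1\}$ records its connection. Because both collectors are grounded, $\omega_u$ does not depend on the $B_i$.

**Growth model.** The skeleton is any binary tree whose root is a fork and whose root-to-tip paths each contain between $N$ and $2N$ forks. Additional dead ends carry no read current and are ignored. Each fork $z$ has a length scale $\lambda_z$, which does not increase toward the tips.

A daughter branch $e$ of $z$ has type $\theta_e$ and length $\lambda_zL_e$, with $L_e\in[1,\ell]$. We call $(\theta_e,L_e)$ its *mark*, and make one statistical assumption:

> **(G)** Given the skeleton, the scales and all other marks, the law of each mark is at least $\alpha\,\pi\otimes\nu$. Here $\alpha>0$, $\pi$ is a probability law with support $\Theta$, and $\nu$ is a probability law on $[1,\ell]$ that is not concentrated at one point.

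Branches may therefore be correlated, provided that some variability remains in each.

**Learning rule.** Training histories $u_1,\dots,u_P$ are presented once, with the same read current.

1. Each tip $i$ selects the pattern $j(i)$ during which it carried the most current.
2. It connects to D with probability $F(u_{j(i)})$, independently of the other tips, and to D₀ otherwise.

Step 1 need not be precise. We require only

$$\omega_{u_{j(i)}}(i)\ge\tfrac14\max_j\omega_{u_j}(i), \tag{4}$$

so every current may be misread by a factor of two. The morphology never has to be measured.

### 2.3. Arbitrary short-term memory with dendritic structures

Current fractions are unchanged when all resistances are multiplied by the same factor. The relevant distance between histories is therefore

$$d(u,u')=\max_{\theta\in\Theta}\ln\frac{\rho_{u'}(\theta)}{\rho_u(\theta)}-\min_{\theta\in\Theta}\ln\frac{\rho_{u'}(\theta)}{\rho_u(\theta)}. \tag{5}$$

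We call a rule *admissible* if $F(u)=F(u')$ whenever $d(u,u')=0$. The weight of any finite network is admissible, and so is any uniform limit of such weights. Our main result is that there is no other restriction.

**Theorem 2.** *Grow a tree satisfying (G) and train it as above. Probabilities refer to both growth and training.*

*(a) Universality. For every admissible rule $F$ and every $\varepsilon>0$, there are a finite training set and constants $C,c>0$, all independent of $N$ and of the tree, such that*

$$\Pr\Big[\sup_{u\in U}|w(u)-F(u)|>\varepsilon\Big]\le Ce^{-cN}.$$

*(b) Rate. Let $\Theta$ be finite and suppose $|F(u)-F(u')|\le K\,d(u,u')$. Train on a maximal set of histories at mutual distances at least $N^{-1/2}$. With probability at least $1-Ce^{-cN}$,*

$$\sup_{u\in U}|w(u)-F(u)|\le \frac{CK}{\sqrt N}+\frac2N ,$$

*where $C,c>0$ depend only on the material and growth parameters.*

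*(c) Finite tasks. Let $P$ training histories have mutual distances at least $\delta>0$ and arbitrary targets in $[0,1]$. There is a constant $C_\delta$ such that, if $0<\varepsilon<1$ and $N\ge C_\delta\ln(2P/\varepsilon)$, all targets are reproduced within $\varepsilon$ with probability at least $1-\varepsilon$.*

**Corollary 3.** *Assume the linear law, and let $\Theta$ contain an interval. Then every plasticity rule on unipolar pulse trains is admissible, so Theorem 2(a) applies to all of them.*

One material and one growth recipe thus suffice for facilitation, depression, burst selectivity and the rule excluded in Section 2.1. The permanent tip connections form a long-term memory that stores an entire short-term response. The output can approach both 0 and 1, and it is insensitive to a uniform loss of conductivity.

A special case illustrates the mechanism. Suppose that all tips have depth $N$ and that every fork sends the same fraction $p(u)$ into its thinner daughter. Among the tips reached by $k$ thin turns, let a fraction $f_k$ be connected to D. Then

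$$w=\sum_k f_k\binom Nk p^k(1-p)^{N-k},$$

which is a Bernstein polynomial.

In a random tree, the splittings all differ, and each depends on everything downstream. We prove in Section 4 that distinct histories nevertheless send their currents to almost disjoint sets of tips. Each tip then acts as a maximum-likelihood estimator of the gate history.

### 2.4. Optimal material cost

Deep trees are large, so we ask whether loops or deliberate design could do much better. Define the size $M$ of a network as its total fiber length divided by the length of its shortest branch.

**Theorem 4.** *Every finite connected network with terminals S, D and D₀, with any topology, branch lengths and types in $\Theta$, satisfies*

$$|w(u)-w(u')|\le\frac{d(u,u')}4\sqrt{\ln(1+8\chi M^2)}. \tag{6}$$

**Corollary 5.** *Let $\Theta$ be finite, $U$ connected, and $d$ not identically zero. Let $M^*(K)$ be the infimum of the size budgets that suffice to approximate every rule with Lipschitz constant $K$ for $d$ within 1/4. For large $K$,*

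$$2K^2-C\le\ln M^*(K)\le CK^2 .$$

*Random trees trained by the local rule attain the upper bound.*

At fixed accuracy, random growth therefore matches the best designed network in the worst case, up to a constant in the exponent.

## 3. Conclusion

Within the model, the morphological tuning of dendritic OECTs extends to full programmability. A single channel implements only monotone rules. A random tree with two collectors learns every rule that any current divider made of the same fibers can approximate, using one bit per tip.

These results are asymptotic. The constants in Theorem 2 are not optimized and do not predict the accuracy of present devices. Steep rules are necessarily expensive, and the assumption of fast hole transport (Section 4) limits the size of a real tree. Training also requires a current comparison and a writable link at each tip. Whether electropolymerization can perform this step by itself is an open experimental question. Trees of a few generations on an electrode array would provide a first test.

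## 4. Methods

**Physical assumptions.** The electrolyte is equipotential, and contacts and pad links have negligible resistance. The read signal is too small to gate the fibers. Holes redistribute much faster than ions, so Kirchhoff's laws hold at each instant with the resistances (2). Gate charging currents are subtracted, as in ref. [1]. There is no Faradaic reaction or swelling during operation.

**Origin of the tools.** Separating measures by their Hellinger affinity goes back to Kakutani,[18] and estimation on nets to Le Cam.[19] Current distributions on random trees were studied by Lyons, Pemantle and Peres.[20] Equation (14) below is a discrete Littlewood–Paley identity.[21] Logarithmic bounds on other sums of electrical currents appear in ref. [22].

**Regularity.** Differentiation gives $|x\Phi_u'(x)|\le V_0\int_0^\infty|1-s|e^{-s}ds\le V_0$. Hence $\ln\rho_u$ is bounded and Lipschitz in $\theta$, uniformly in $u$. It is continuous in $u$ by dominated convergence, and the Lipschitz bound makes this continuity uniform in $\theta$. Thus $d$ is a continuous pseudometric.

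Recording $\ln\rho_u$ to accuracy $O(\xi)$ at $O(1/\xi)$ points shows that, for $\xi\le1$, $U$ has a $\xi$-net for $d$ with at most $\exp(C\xi^{-2})$ elements.

**Current splitting.** Let $R_e$ be the resistance from the upper end of branch $e$, through $e$, to the grounded tips. If $e$ is a daughter of $z$, then

$$R_e=\lambda_zL_e\rho_u(\theta_e)+Q_e,$$

where $Q_e$ is the parallel resistance of the two subtrees below $e$, or zero at a tip. Induction from the tips gives

$$\lambda_z\rho_-\le R_e\le2\lambda_z\ell\rho_+ .$$

A fork with daughters $e,f$ sends the fraction $p=R_f/(R_e+R_f)$ into $e$. It follows that $\eta\le p\le1-\eta$, with $\eta=1/(1+2\ell\chi)$. The share $\omega_u(i)$ is the product of the fractions along the path to $i$, so $\omega_u(i)\le(1-\eta)^N$.

Let primes denote values for $u'$. Write $d=d(u,u')$ and $\kappa=\rho_{u'}/\rho_u$. Series and parallel combinations are increasing and homogeneous, so $R_e'/R_e\in[\min\kappa,\max\kappa]$. The log-odds of $p$ therefore change by at most $d$, which gives $|p-p'|\le d/4$. Consequently,

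$$\frac{p^2}{p'}+\frac{(1-p)^2}{1-p'}=1+\frac{(p-p')^2}{p'(1-p')}\le1+\frac{d^2}{8\eta}.$$

Induction over at most $2N$ generations yields

$$\sum_i|\omega_u(i)-\omega_{u'}(i)|\le Nd,\qquad \sum_i\frac{\omega_u(i)^2}{\omega_{u'}(i)}\le e^{Nd^2/(4\eta)}. \tag{7}$$

By the Cauchy–Schwarz inequality, every set $E$ of tips satisfies

$$\omega_u(E)\le e^{Nd^2/(8\eta)}\,\omega_{u'}(E)^{1/2}. \tag{8}$$

**Separation of currents.** Define the affinity $H(u,u')=\sum_i\sqrt{\omega_u(i)\omega_{u'}(i)}$.

**Lemma 6.** *For each $\delta>0$ there are an integer $m$ and $\gamma>0$ with the following property. If $N\ge m$ and $d=d(u,u')\ge\delta$, then*

$$\Pr\big[H(u,u')>e^{-\gamma d^2N}\big]\le e^{-N/(2m)}.$$

*If $\Theta$ is finite, $m$ and $\gamma$ can be chosen independently of $\delta$.*

*Proof. Step 1: one fork.* Fix a fork $z$ with daughters $e,f$, and condition on all marks except that of $e$. Then $k=R_f'/R_f\le\chi$ is fixed, and

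$$R_e'-kR_e=\lambda_z\big[L_e\,\rho_u(\theta_e)(\kappa(\theta_e)-k)+\beta\big], \tag{9}$$

where $\beta=(Q_e'-kQ_e)/\lambda_z$ is also fixed.

We have $\max\kappa-\min\kappa=(e^d-1)\min\kappa\ge d/\chi$. Some type therefore satisfies $|\kappa-k|\ge d/(2\chi)$. By the uniform Lipschitz bound, $|\kappa-k|\ge d/(4\chi)$ on a ball around that type, of radius proportional to $\delta$. Compactness and full support give all such balls a $\pi$-mass of at least some $q_1>0$. For finite $\Theta$, we take $q_1$ to be the smallest atom of $\pi$.

Choose $L_1<L_2$ such that $\{L\le L_1\}$ and $\{L\ge L_2\}$ both have $\nu$-mass at least $q_2>0$. For a type in the ball, the bracket in (9) is affine in $L_e$, with slope at least $\rho_-d/(4\chi)$ in modulus. Its zero is at distance at least $(L_2-L_1)/2$ from one of these two sets. On that set, dividing by $kR_e\le2\chi\lambda_z\ell\rho_+$ gives

$$\Big|\frac{R_e'}{kR_e}-1\Big|\ge\frac{(L_2-L_1)\,d}{16\ell\chi^3}.$$

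Since $p-p'=(1-p)\,p'\,[R_e'/(kR_e)-1]$, we obtain

$$|p-p'|\ge ad,\qquad a=\frac{\eta^2(L_2-L_1)}{16\ell\chi^3}.$$

Call a fork *informative* if this inequality holds. By (G), its conditional probability of being informative is at least $q=\alpha q_1q_2$.

The local affinity $h_z=\sqrt{pp'}+\sqrt{(1-p)(1-p')}$ is at most $1-(p-p')^2/4$, because $|\sqrt x-\sqrt y|\ge|x-y|/2$ on $[0,1]$. Thus $h_z\le1-a^2d^2/4$ at an informative fork.

*Step 2: several forks.* The status of a fork depends only on the marks below it. In any set $Z$ of forks, pick one of least depth. The mark of its first daughter affects no other status in $Z$. Step 1 and induction then give

$$\Pr[\text{no fork of }Z\text{ is informative}]\le(1-q)^{|Z|}. \tag{10}$$

*Step 3: all paths.* The current might favor uninformative forks, so we control every path at once. Choose $m\ge2$ with

$$2^{m+1}(1-q)^{2^{m-2}}\le e^{-1},$$

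and put $J=\lfloor N/m\rfloor\ge N/(2m)$. Call the forks at depths $0,m,\dots,(J-1)m$ *heads*. A head is *rich* if at least one of its $2^{m-1}$ descendants $m-1$ generations below is informative. These sets of descendants are disjoint for distinct heads.

There are $2^{mJ}$ paths to depth $mJ$, and each has $2^J$ subsets of heads. By (10), the probability that some path has at least $J/2$ heads that are not rich is at most

$$2^{mJ}\,2^J(1-q)^{2^{m-1}J/2}\le e^{-J}.$$

Suppose that this event does not occur. At a head, consider the two conditional current distributions $m$ generations below it. Their affinity is

$$\sum_z\sqrt{s_zs_z'}\;h_z,$$

where $z$ ranges over the descendants $m-1$ generations below, and $s_z,s_z'\ge\eta^{m-1}$ are their shares of the head's current. This block affinity is always at most 1. At a rich head it is at most $1-\eta^{m-1}a^2d^2/4$.

The affinity of the whole subtree of a head is at most its block affinity times the largest affinity of a subtree starting $m$ generations lower. Iterating, $H$ is at most the largest product of block affinities along a path. Hence

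$$H\le\exp(-\eta^{m-1}a^2d^2J/8).$$

The lemma follows with $\gamma=\eta^{m-1}a^2/(16m)$. ∎

**Binary connections.** Condition on the tree and on the selections $j(i)$. The mean weight is

$$\bar w(u)=\sum_i\omega_u(i)F(u_{j(i)}).$$

Since $\sum_i\omega_u(i)^2\le(1-\eta)^N$, Hoeffding's inequality[23] gives

$$\Pr\big[|w(u)-\bar w(u)|>x\big]\le2\exp\!\big(-2x^2(1-\eta)^{-N}\big). \tag{11}$$

Apply this with $x=1/N$ on an $N^{-2}$-net, which has at most $\exp(CN^4)$ points. By (7), moving to the nearest net point changes $w-\bar w$ by at most $1/N$. Therefore

$$\Pr\Big[\sup_U|w-\bar w|>2/N\Big]\le Ce^{-N}. \tag{12}$$

**Proof of Theorem 2.** Small values of $N$ are absorbed in the constants. If tip $i$ selects pattern $k$, condition (4) gives $\omega_{u_j}(i)\le2\sqrt{\omega_{u_j}(i)\omega_{u_k}(i)}$ for every $j$. Summing over such tips,

$$\omega_{u_j}\{i:j(i)=k\}\le2H(u_j,u_k). \tag{13}$$

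In each part, we apply Lemma 6 to all training pairs at distance at least $\delta$. The probability that it fails for some pair is at most $P^2e^{-N/(2m)}$.

*(a)* The rule $F$ is uniformly continuous for $d$. Otherwise, compactness would give two histories with $d=0$ and different values of $F$. Choose $\delta$ such that $d\le2\delta$ implies $|F(u)-F(u')|\le\varepsilon/2$. Choose $0<\xi\le\delta$ with $\xi^2/(8\eta)\le\gamma\delta^2/4$, and train on a finite $\xi$-net.

Given $u$, take $u_j$ within distance $\xi$ of it. Let $E$ be the set of tips whose selected pattern is at distance at least $\delta$ from $u_j$. By (13), $\omega_{u_j}(E)\le2Pe^{-\gamma\delta^2N}$. By (8),

$$\omega_u(E)\le\sqrt{2P}\,e^{-\gamma\delta^2N/4}.$$

Every other tip has selected a pattern within $2\delta$ of $u$. Hence, for all $u$ simultaneously,

$$|\bar w(u)-F(u)|\le\varepsilon/2+\sqrt{2P}\,e^{-\gamma\delta^2N/4}.$$

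Since $P$ does not depend on $N$, Equation (12) completes the proof.

*(b)* Let $T=|\Theta|$ and $\delta=\xi=N^{-1/2}$. The distance $d$ comes from a norm on $\mathbb R^T$ modulo constant vectors. By volume comparison, a ball of radius $n\xi$ contains at most $(2n+1)^{T-1}$ training histories. Since $d\le2\ln\chi$, $P$ is bounded by a polynomial in $N$. As $m$ does not depend on $\delta$, the failure probability remains exponentially small.

By maximality, every $u$ is within $\xi$ of some $u_j$. Let $E_n$ be the set of tips whose pattern lies at a distance in $[n\xi,(n+1)\xi)$ from $u_j$. Equations (13) and (8) give

$$\omega_u(E_n)\le e^{1/(8\eta)}\big[2(2n+3)^{T-1}e^{-\gamma n^2}\big]^{1/2},$$

the case $n=0$ being trivial. Thus

$$|\bar w(u)-F(u)|\le K\xi\sum_{n\ge0}(n+2)\,\omega_u(E_n)\le CK/\sqrt N,$$

and (12) applies again.

*(c)* Equation (13) gives $|\bar w(u_j)-F(u_j)|\le2Pe^{-\gamma\delta^2N}$. Apply (11) with $x=\varepsilon/2$ to the $P$ patterns. The total failure probability is at most

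$$P^2e^{-N/(2m)}+2P\exp\!\big(-\tfrac12\varepsilon^2(1-\eta)^{-N}\big).$$

For large enough $C_\delta$, this is at most $\varepsilon$, and the error in $\bar w$ is at most $\varepsilon/2$. ∎

**Proof of Corollary 3.** If $d(u,u')=0$, the linear law gives a constant $k>0$ such that the bounded function

$$f=(V_P-u')-k(V_P-u)$$

satisfies $y_\theta(f)=0$ on $\Theta$. For $\operatorname{Re}x>0$, we have $|\Phi_f(x)|\le\|f\|_\infty|x|/\operatorname{Re}x$. The series $\sum_nb_n\Phi_f(r_nx)$ is therefore analytic in that half-plane. It vanishes on an interval, and hence everywhere.

Isolating the first term and taking suprema over $x>0$ gives

$$b_1\sup|\Phi_f|\le(1-b_1)\sup|\Phi_f|.$$

Because $b_1>1/2$, we get $\Phi_f=0$. Uniqueness of the Laplace transform gives $f=0$ almost everywhere. For unipolar pulse trains, both $V_P-u$ and $V_P-u'$ have essential supremum $V_P$. Thus $k=1$ and $u=u'$. ∎

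**Proof of Theorem 4.** Interpolate linearly from $\ln\rho_u$ to $\ln\rho_{u'}$ over a unit parameter interval, and let a dot denote the derivative along it. All resistances per unit length remain in $[\rho_-,\rho_+]$. The branch conductances obey $\dot c_e=-x_ec_e$, where the $x_e$ lie in an interval of length $d$.

Write $\nabla f$ for the difference of $f$ across a branch, and set $\mathcal Lf(z)=\sum_{z'}c_{zz'}[f(z)-f(z')]$. We use two potentials:

- $g\ge0$ is produced by a unit current injected at S, with D and D₀ grounded.
- $v\in[0,1]$ equals 1 at D and 0 at D₀, and satisfies $\mathcal Lv=0$ elsewhere.

For every $f$ vanishing at D and D₀, summation by parts gives

$$\sum_zg\,\mathcal Lf=\sum_ec_e\nabla g\nabla f=f(\mathrm S).$$

Also, $g\,\mathcal Lv=0$ at every node. Hence $\sum_ec_e\nabla g\nabla v=0$, and $0=\sum_z v\,\mathcal Lg=v(\mathrm S)-w$.

Differentiating $\mathcal Lv=0$ and taking $f=\dot v$ gives $\dot w=\sum_ex_ec_e\nabla g\nabla v$. We may subtract from each $x_e$ the midpoint of their range, so

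$$|\dot w|\le\frac d2\sum_ec_e|\nabla g||\nabla v|.$$

Next take $f=v-v^2$. Away from D and D₀, $\mathcal Lf(z)=\sum_{z'}c_{zz'}[v(z)-v(z')]^2$. Therefore

$$\sum_{e=zz'}c_e\,[g(z)+g(z')]\,(\nabla v)^2=w(1-w)\le\tfrac14. \tag{14}$$

Let $l_0$ be the length of the shortest branch. There are at most $M$ branches, so $\sum_e c_e(\nabla v)^2\le M/(\rho_-l_0)$. Moreover, $g(\mathrm S)$ is at most the resistance of any path from S to ground, so $g(\mathrm S)\le\rho_+Ml_0$.

Put $g_0=\rho_-l_0/(8M)$ and $W_e=g(z)+g(z')+2g_0$. Equation (14) then gives

$$\sum_ec_eW_e(\nabla v)^2\le\tfrac12.$$

Finally, take $f=\ln(1+g/g_0)$ and use the inequality $(X-Y)\ln(X/Y)\ge2(X-Y)^2/(X+Y)$ for $X,Y>0$. This gives

$$\sum_e\frac{c_e(\nabla g)^2}{W_e}\le\frac12\ln\Big(1+\frac{g(\mathrm S)}{g_0}\Big)\le\frac12\ln(1+8\chi M^2).$$

The Cauchy–Schwarz inequality yields $|\dot w|\le\frac d4\sqrt{\ln(1+8\chi M^2)}$. Integration proves (6). ∎

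**Proof of Corollary 5.** For large $K$, connectedness provides histories $u_0,u_1$ with $d(u_0,u_1)=1/K$. The rule $F(u)=\min\{1,Kd(u,u_0)\}$ has Lipschitz constant $K$ and takes the values 0 and 1 at these histories. Approximating it within 1/4 requires $|w(u_1)-w(u_0)|\ge1/2$. Equation (6) then gives $\ln(1+8\chi M^2)\ge4K^2$, which implies the lower bound.

Conversely, Theorem 2(b) gives an error of at most 1/4 at a depth $N=O(K^2)$. Take a complete skeleton whose scales shrink by a fixed factor $\Lambda\ge1$ per generation. Its size is at most $2^{N+1}\ell\Lambda^N$, so $\ln M=O(K^2)$. ∎
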